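\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sy}[1]{Sym({#1})}
\newcommand{\M}[1]{\mathrm{Met}_{#1}}
\newcommand{\Cu}[1]{\mathrm{Cut}_{#1}}
\newcommand{\Hy}[1]{\mathrm{Hyp}_{#1}}

\title{The isometries of the cut and metric cones:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Deza, Goldengorin
and Pasechnik that the cut cone $\Cu{n}$ and the metric cone $\M{n}$ have
symmetry group $\Sy{n}$ for $n\geq 5$ and $\Sy{3}\times\Sy{4}$ for $n=4$.
It uses the Cauchy--Schwarz inequality and one orthogonal projection, and
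needs no information about the faces of either cone. For $n\geq 5$ it shows
that every isometry sending $\Cu{n}$ into $\M{n}$ comes from a permutation
of the points, so it also covers all intermediate cones, among them the
hypermetric cone $\Hy{n}$.
\end{abstract}

\section{Introduction and Notation}
Let $n\geq 4$ and $V_n=\{1,\dots,n\}$. We work in the Euclidean space
$\R^{\binom{n}{2}}$, with orthonormal basis $e_{ij}$ indexed by the unordered
pairs $ij$ of distinct points of $V_n$. For $S\subseteq V_n$, the {\it cut}
$\delta(S)$ is the sum of the $e_{ij}$ with $i\in S$ and $j\notin S$. The
nonnegative combinations of cuts form the {\it cut cone} $\Cu{n}$. The
{\it metric cone} $\M{n}$ consists of the solutions of the {\it triangle
inequalities}
\[
x_{ij}\leq x_{ik}+x_{jk}\qquad (i,j,k\in V_n \mbox{ distinct}).
\]
Cuts satisfy them, so $\Cu{n}\subseteq\M{n}$. Adding two of the inequalities
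on the same triple shows that vectors of $\M{n}$ have nonnegative coordinates.

We call the $n$ cuts $s_i=\delta(\{i\})$ the {\it stars}, and write $\one$ for
the all-ones vector. From the definitions,
\begin{equation}\label{eq:stars}
\|s_i\|^2=n-1,\qquad \sum_{i=1}^n s_i=2\cdot\one,\qquad
\delta(\{i,j\})=s_i+s_j-2e_{ij}.
\end{equation}
In particular, the cuts span $\R^{\binom{n}{2}}$.

Cones lying between $\Cu{n}$ and $\M{n}$ arise in relaxations of the MAXCUT
problem and in the study of $\ell_1$-embeddings. A standard one is the
{\it hypermetric cone} $\Hy{n}$, given by $\sum_{i<j}b_ib_jx_{ij}\leq 0$ for
all integer vectors $b$ with $\sum_i b_i=1$. Background on all three cones
is in the book of {\sc Deza} and {\sc Laurent}~\cite{DeLa97}.

\section{Main Result}
As in \cite{DGP06}, an {\it isometry} is an orthogonal linear map, and the
{\it symmetry group} $Is(C)$ of a cone $C$ consists of the isometries $g$ with
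$g(C)=C$. A permutation $\sigma$ of $V_n$ {\it induces} the isometry
$e_{ij}\mapsto e_{\sigma(i)\sigma(j)}$, which sends $s_i$ to $s_{\sigma(i)}$.
This embeds $\Sy{n}$ in the symmetry groups of $\Cu{n}$, $\M{n}$ and $\Hy{n}$.

The symmetries of the cut and metric polytopes are treated in
\cite{DGL91,Lau96}. The answer for the metric cone was conjectured by
{\sc M.~Deza} and {\sc Dutour}~\cite{DeDu02}, and both cones were settled by
{\sc A.~Deza}, {\sc Goldengorin} and {\sc Pasechnik}, whose theorem we reprove.

\begin{theorem}[\cite{DGP06}]\label{th:main}
We have $Is(\Cu{n})=Is(\M{n})$ for all $n\geq 4$. This group is $\Sy{n}$ if
$n\geq 5$, and is isomorphic to $\Sy{3}\times\Sy{4}$ if $n=4$.
\end{theorem}

\noindent
The case $n=4$ is in Section~\ref{four}. The case $n\geq 5$ is obtained in
Section~\ref{five}, for both cones at once, from the following statement.

\begin{theorem}\label{th:gen}
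Let $n\geq 5$. Every isometry $g$ with $g(\Cu{n})\subseteq\M{n}$ is induced by
a permutation of $V_n$.
\end{theorem}

\noindent
This also gives the extension to intermediate cones in
\cite[Theorem~2 and Corollary~1]{DGP06}.

\begin{corollary}\label{cor:mid}
Let $C_n$ be a cone with $\Cu{n}\subseteq C_n\subseteq\M{n}$. Then
$Is(C_n)\subseteq\Sy{n}$ for $n\geq 5$, with equality for $C_n=\Hy{n}$, and
$Is(C_4)\simeq\Sy{3}\times\Sy{4}$.
\end{corollary}

The only earlier proof of Theorem~\ref{th:main} that we know is the one in
\cite{DGP06}. It starts from the known adjacencies between the facets of
$\M{n}$, passes from this {\it ridge graph} to the Johnson graph $J(n,3)$, and
finds the automorphisms separately for $n=5$, $n=6$ and $n>6$. To reach
$\Cu{n}$ it quotes two more results: the triangle facets are those containing
the most cuts, and their adjacencies are the same in both cones. None of this
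is needed below. On the other hand, \cite{DGP06} also determines the
automorphism group of the ridge graph, which our Euclidean argument does not
address.

Our overall plan, to show that the one-point cuts are permuted and then to
study the maps fixing them, was used by {\sc Dokuchaev}, {\sc Mandel} and
{\sc Plakhotnyk}~\cite{DMP} for the cone of quasi-semimetrics. They carry it
out by counting incidences with facets, and their second step relies on
nonnegativity facets, which $\M{n}$ does not have. Stars are extremal in an
angle inequality of {\sc Steinerberger}~\cite{St22} for eigenvectors of
distance matrices; like Lemma~\ref{lem:stars}, it comes from summing triangle
inequalities. Working modulo the span of the stars is familiar in
phylogenetics, see e.g.~\cite{EY}, and the numbers $p_{ab}/2$ in
Lemma~\ref{lem:pairs} are coordinates of the classical covariance map,
see~\cite{DeLa97}. No result of these works is used in the proofs.

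\section{Proofs}\label{proofs}
Call an isometry $g$ {\it admissible} if $g(\Cu{n})\subseteq\M{n}$. Every
symmetry of a cone between $\Cu{n}$ and $\M{n}$ is admissible, and composing
with an element of $\Sy{n}$ preserves admissibility. We first show that an
admissible isometry permutes the stars. We may then assume that it fixes
them, and we examine its action on their orthogonal complement.

\subsection{Admissible isometries for $n\geq 4$}

\begin{lemma}\label{lem:stars}
An admissible isometry $g$ permutes the stars.
\end{lemma}

\begin{proof}
Let $x=gs_i\in\M{n}$, let $m=x_{ab}$ be its largest coordinate, and let
$t_i=\ip{\one}{x}$ be the sum of its coordinates. By the triangle inequalities,
\begin{equation}\label{eq:sum}
t_i\;\geq\; x_{ab}+\sum_{c\neq a,b}(x_{ac}+x_{bc})\;\geq\;(n-1)m,
\end{equation}
and therefore
\begin{equation}\label{eq:norm}
n-1=\|x\|^2\leq m\,t_i\leq \frac{t_i^2}{n-1}.
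\end{equation}
So $t_i\geq n-1$ for every $i$. But (\ref{eq:stars}) and the Cauchy--Schwarz
inequality give
\[
\sum_{i=1}^n t_i=2\ip{\one}{g\one}\leq 2\|\one\|^2=n(n-1).
\]
Hence $t_i=n-1$, and equality holds throughout (\ref{eq:norm}) and
(\ref{eq:sum}).

Equality in (\ref{eq:norm}) means that $m=1$ and that $x$ is $\{0,1\}$-valued.
Equality in (\ref{eq:sum}) means that $x_{cd}=0$ and $x_{ac}+x_{bc}=1$ for all
distinct $c,d\notin\{a,b\}$. As $|x_{ac}-x_{ad}|\leq x_{cd}=0$, the value
$x_{ac}$ is the same for all $c\notin\{a,b\}$. If it is $1$ then $x=s_a$, and
if it is $0$ then $x=s_b$. Thus the injective map $g$ sends stars to stars.
\end{proof}

Let $W$ be the span of the stars, let $\pi$ be the orthogonal projection onto
$W^\perp$, and put $f_{ab}=\pi e_{ab}$. The vectors $f_{ab}$ span $W^\perp$.
They all have the same length, because $\Sy{n}$ preserves $W$ and is transitive
on the $e_{ab}$. By (\ref{eq:stars}),
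\begin{equation}\label{eq:proj}
\pi\,\delta(\{a,b\})=-2f_{ab}.
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $g$ be an admissible isometry fixing every star, and let $i,j,k\in V_n$ be
distinct. Then $gf_{ij}=f_{ab}$ for some pair $ab$ not containing $k$.
\end{lemma}

\begin{proof}
Let $y=g\,\delta(\{i,j\})\in\M{n}$. For each pair $ab$ not containing $k$, put
$p_{ab}=y_{ak}+y_{bk}-y_{ab}\geq 0$. Comparing coordinates, we see that
\begin{equation}\label{eq:dec}
y=\sum_{a\neq k}y_{ak}\,s_a-\sum_{ab\not\ni k}p_{ab}\,e_{ab}.
\end{equation}
Since $g$ fixes $\one$ and $s_k$, these two vectors have the same scalar
products with $y$ as with $\delta(\{i,j\})$; that is, $\ip{\one}{y}=2(n-2)$ and
$\sum_{a\neq k}y_{ak}=2$. Summing the coordinates in (\ref{eq:dec}) therefore
gives
\[
\sum_{ab\not\ni k}p_{ab}=2(n-1)-2(n-2)=2.
\]
The isometry $g$ preserves $W$, so it commutes with $\pi$. Applying $\pi$ to
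(\ref{eq:dec}) and using (\ref{eq:proj}), we get
\[
gf_{ij}=\sum_{ab\not\ni k}\frac{p_{ab}}{2}\,f_{ab}.
\]
Thus $gf_{ij}$ is a convex combination of vectors having the same length as
itself. A Euclidean ball is strictly convex, so $gf_{ij}$ is one of these
vectors.
\end{proof}

\subsection{The groups $Is(\Cu{n})$ and $Is(\M{n})$ for $n\geq 5$}\label{five}
For $n\geq 5$, distinct pairs $ab$ and $a'b'$ give distinct vectors $f_{ab}$ and
$f_{a'b'}$. Indeed, say $a'\notin\{a,b\}$, and choose distinct $c,d$ outside
$\{a,b,a'\}$. The equation $x_{ab}+x_{cd}=x_{ac}+x_{bd}$ holds for every star
but fails for $e_{ab}-e_{a'b'}$, so the latter vector is not in $W=\ker\pi$.

Let $g$ be admissible. By Lemma~\ref{lem:stars}, after composing with an element
of $\Sy{n}$ we may assume that $g$ fixes every star. Fix a pair $ij$. The pair
$ab$ with $gf_{ij}=f_{ab}$ given by Lemma~\ref{lem:pairs} is unique, hence the
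same for every $k\notin\{i,j\}$. It avoids all these $k$, so $ab=ij$. Therefore
$g$ is the identity on $W^\perp$ as well as on $W$. This proves
Theorem~\ref{th:gen}, and with it Theorem~\ref{th:main} for $n\geq 5$.\qed

\subsection{The groups $Is(\Cu{4})$ and $Is(\M{4})$}\label{four}
For $n=4$ the nonzero cuts are the four stars and the three cuts
$q_j=\delta(\{j,4\})$, $j=1,2,3$; every $\delta(\{a,b\})$ is one of the $q_j$.
Their scalar products, for $i\neq i'$ and $j\neq j'$, are
\[
\|s_i\|^2=3,\quad \ip{s_i}{s_{i'}}=1,\quad \ip{s_i}{q_j}=2,\quad
\|q_j\|^2=4,\quad \ip{q_j}{q_{j'}}=2.
\]
These are unchanged when the $q_j$ and the $s_i$ are permuted independently.
As the cuts span $\R^6$, each such permutation extends uniquely to an isometry.
We obtain a subgroup $G\simeq\Sy{3}\times\Sy{4}$ of $Is(\Cu{4})$.

Conversely, let $g\in Is(\Cu{4})$. By Lemma~\ref{lem:stars}, after composing
with an element of $G$ we may assume that $g$ fixes every star. By
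Lemma~\ref{lem:pairs} and (\ref{eq:proj}), for each $j$ there is an $l$ with
$gq_j-q_l\in W$. This difference is also orthogonal to $W$, since both terms
have scalar product $2$ with every star. Hence $gq_j=q_l$, and $g\in G$.

It remains to check the well-known equality $\M{4}=\Cu{4}$. Write $x\in\M{4}$ as
$x=\sum_i\alpha_is_i+\sum_j\beta_jq_j$ with real coefficients. Since
$\sum_i s_i=\sum_j q_j$, we can arrange that the smallest $\alpha_i$, say
$\alpha_k$, is $0$. Each $q_j$ equals $\delta(\{a,b\})$ for a pair $ab$ not
containing $k$. The linear form $x_{ak}+x_{bk}-x_{ab}$ takes the value $2$ on
$s_k$ and $q_j$, and vanishes on the other five cuts. It is nonnegative on
$\M{4}$, so $\beta_j\geq 0$. Thus $x\in\Cu{4}$, and Theorem~\ref{th:main} is
proved.\qed

\subsection{The group $Is(C_n)$ of an intermediate cone}
Every element of $Is(C_n)$ is admissible, so Theorem~\ref{th:gen} gives
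$Is(C_n)\subseteq\Sy{n}$ for $n\geq 5$. For $n=4$ we have $C_4=\Cu{4}$ by
Section~\ref{four}. Finally, $\Hy{n}$ is an intermediate cone. The vectors $b$
with nonzero entries $1,1,-1$ give the triangle inequalities, and
$\sum_{i<j}b_ib_j\delta(S)_{ij}=z(1-z)\leq 0$, where $z$ is the integer
$\sum_{i\in S}b_i$. As $\Sy{n}$ preserves $\Hy{n}$, Corollary~\ref{cor:mid}
follows.\qed

\end{document}
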